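\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage{hyperref}
\usepackage{microtype}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Lin}{\mathrm{Lin}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\mm}{\mathfrak{m}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
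\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Lifting Smooth Hypersurfaces with Their Automorphism Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a smooth hypersurface of degree $d$ in characteristic $p$ lifts to the Witt ring together with its whole group of linear automorphisms, provided that $p$ does not divide $d(d-1)(d-2)$. The dimension is arbitrary and the group may be wild. We also show that the equivariant deformations are unobstructed, and that none of the three factors can be removed from the hypothesis. The main step is to show that a $p$-group acting linearly on such a hypersurface permutes a system of coordinates. The same method lifts endomorphisms of projective spaces together with their symmetries.
\end{abstract}
\maketitle
\tableofcontents

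\section{Introduction}
A basic problem about a variety in positive characteristic is to decide which of its symmetries come from characteristic zero. For a group of order prime to the characteristic, one can average over the group and the problem is usually easy. For the other groups, which are called wild, it is delicate already in dimension one. Oort's conjecture that a cyclic group acting on a curve always lifts was proved by Obus, Wewers and Pop, see \cite{OW} and \cite{Pop}, while a curve which violates the Hurwitz bound cannot be lifted with all of its automorphisms.

We study this problem for hypersurfaces. Let $k$ be an algebraically closed field of characteristic $p>0$ and let $W=W(k)$ be its Witt ring. For a closed subscheme $X\subseteq\PP^m_k$, denote by $\Lin(X)$ its stabilizer in $\PGL_{m+1}(k)$. If $X$ is a smooth hypersurface of dimension $n\geq1$ and degree $d\geq 3$, then $\Lin(X)$ is finite, and it equals $\Aut(X)$ unless $(n,d)$ is $(1,3)$ or $(2,4)$, see \cite{MM} and \cite{Poo}. Let $G$ be a subgroup of $\Lin(X)$ and let $A$ be a complete noetherian local $W$-algebra with residue field $k$. A \emph{lifting} of $(X,G)$ over $A$ is a flat closed subscheme $\XX\subseteq \PP^m_A$ with a homomorphism $G\to\PGL_{m+1}(A)$ whose image preserves $\XX$, reducing to the given data over $k$.

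\begin{question}\label{question}
Let $X$ be a smooth hypersurface of degree $d\geq 3$ over $k$. Does $(X,\Lin(X))$ lift to characteristic zero?
\end{question}

Dolgachev and Duncan settled the case of cubic surfaces by classifying their automorphism groups. The answer is yes for $p\geq 5$, where all the groups turn out to be tame, and there are counterexamples for $p=2,3$, see \cite[Theorems 1.1 and 1.2]{DD}. In arbitrary dimension, no lower bound for $p$ in terms of $d$ excludes wild groups, since the symmetric group $S_{n+2}$ acts on the Fermat hypersurface of dimension $n$. We are not aware of an earlier result on Question \ref{question} which covers wild groups in all dimensions. (The liftability studied in \cite{XZ} and its references is a different notion, namely the passage from $\PGL$ to $\GL$.)

Our main result is the following.

\begin{theorem}\label{mainthm}
Let $X\subseteq\PP^{n+1}_k$ be a smooth hypersurface of dimension $n\geq1$ and degree $d\geq3$. Suppose that
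\[p\nmid d(d-1)(d-2).\]
\begin{enumerate}
\item Every $p$-subgroup of $\Lin(X)$ is conjugate in $\PGL_{n+2}(k)$ to a group of permutations of the coordinates.
\item The pair $(X,\Lin(X))$ has a smooth lifting $\XX$ over $W$. The group of linear automorphisms of the geometric generic fiber of $\XX$ is exactly $\Lin(X)$.
\item For every subgroup $G$ of $\Lin(X)$, the deformations of $(X,G)$ are unobstructed. Namely, if $A'\to A$ is a surjection of artinian local $W$-algebras with residue field $k$, then every lifting of $(X,G)$ over $A$ extends to $A'$.
\end{enumerate}
\end{theorem}

The hypothesis holds whenever $p>d$. For cubics and quartics it says that $p\geq 5$. In view of \cite{DD}, all smooth cubic hypersurfaces in characteristic $p$ lift with their linear automorphisms if and only if $p\geq 5$. In general, none of the three factors can be dropped, and the theorem does not extend to codimension two, see Propositions \ref{sharp} and \ref{codimtwo}. We do not decide Question \ref{question} for each individual pair $(p,d)$ with $p\mid d(d-1)(d-2)$.

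The only feature of the equation of $X$ that we use for (1) is that its gradient is a finite homogeneous map. So the proof also applies to dynamical systems, whose wild automorphism groups are studied for $\PP^1$ in \cite{CHMW}.

\begin{theorem}\label{endthm}
Let $f:\PP^n_k\to\PP^n_k$ be a morphism given by forms of degree $e$, where $p\nmid e(e-1)$. Let $G$ be a finite subgroup of $\PGL_{n+1}(k)$ which commutes with $f$. Then $f$ and $G$ lift to an endomorphism of $\PP^n_W$ and an action of $G$ on $\PP^n_W$ which commute with each other.
\end{theorem}

The paper is organized as follows. In Section 2, we consider a finite homogeneous map between two representations of a $p$-group. Using its second derivative and the trace of its local branches, we show that every invariant vector is an idempotent for some invariant multiplication. In Section 3, we prove that this property characterizes permutation modules.

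In Section 4, we combine this with Scott's lifting of summands of permutation modules. This gives the first two parts of Theorem \ref{mainthm} and Theorem \ref{endthm}. In Section 5, we prove the third part and obtain an obstruction to good reduction. Section 6 contains the examples which do not lift.

\section{Finite Maps and Idempotent Vectors}
All groups in this section and the next are finite $p$-groups, and all modules are finite-dimensional over $k$.

\begin{defn}
Let $V$ be a $kQ$-module. A vector $v\in V^Q$ is \emph{$Q$-idempotent} if there is a $kQ$-linear map $\mu:V\otimes V\to V$ such that $\mu(v\otimes v)=v$.
\end{defn}

The map $\mu$ may depend on $v$, and it is not required to be associative.

Throughout this section, $V$ and $V'$ are $kQ$-modules of the same dimension $N$, and
\[\varphi:V\to V'\]
is a $Q$-equivariant homogeneous polynomial map of degree $e$ with $\varphi^{-1}(0)=\{0\}$. We assume that $p\nmid e(e-1)$. The components of $\varphi$ form a regular sequence, so $k[V]$ is a free $k[V']$-module of rank $e^N$.

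\begin{lemm}\label{forward}
For $v\in V^Q$, there are $kQ$-linear maps $\alpha_v:V\to V'$ and $\beta_v:V\otimes V\to V'$ such that
\[\alpha_v(v)=\varphi(v)=\beta_v(v\otimes v).\]
\end{lemm}
\begin{proof}
Since $Q$ fixes $v$, the derivatives $y\mapsto(\partial_y\varphi)(v)$ and $y\otimes y'\mapsto(\partial_y\partial_{y'}\varphi)(v)$ are $kQ$-linear. By Euler's formula, their values at $v$ and at $v\otimes v$ are $e\varphi(v)$ and $e(e-1)\varphi(v)$. Divide them by $e$ and by $e(e-1)$.
\end{proof}

We also need a linear map in the opposite direction. The derivative of $\varphi$ may be degenerate, so we replace a local inverse of $\varphi$ by the average of its local branches.

\begin{lemm}\label{backward}
For $w\in V'^{\,Q}$, there are a vector $v\in V^Q$ and a $kQ$-linear map $\psi:V'\to V$ such that
\[\varphi(v)=w\quad\text{and}\quad\psi(w)=v.\]
\end{lemm}
\begin{proof}
Let $R=\widehat{\OO}_{V',w}$. For $x\in\varphi^{-1}(w)$, the ring $\widehat{\OO}_{V,x}$ is free over $R$ of some rank $m_x$, and $\sum m_x=e^N$ is prime to $p$. The $p$-group $Q$ permutes the points $x$ and preserves the numbers $m_x$. Hence it fixes a point $v\in\varphi^{-1}(w)$ such that $m=m_v$ is prime to $p$. Let $S=\widehat{\OO}_{V,v}$. The group $Q$ acts compatibly on $R$ and $S$, so the trace $\Tr:S\to R$ is $Q$-equivariant. Since $S\otimes_Rk$ is a local $k$-algebra of length $m$, we have
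\begin{equation}\label{value}
(\Tr\, s)(w)=m\, s(v)\qquad(s\in S).
\end{equation}

Let $D$ and $D'$ be the Euler derivations of $k[V]$ and $k[V']$. They extend by continuity to $S$ and $R$. As $\varphi$ is homogeneous of degree $e$, the restriction of $D$ to $R$ is $eD'$. We claim that
\begin{equation}\label{trace}
\Tr(Ds)=eD'(\Tr\, s)\qquad(s\in S).
\end{equation}
Choose an $R$-basis of $S$. On column vectors, $D$ acts as $eD'+C$ for a matrix $C$ over $R$. Let $M_s$ be the matrix of multiplication by $s$. The Leibniz rule gives
\[M_{Ds}=[D,M_s]=eD'(M_s)+[C,M_s],\]
and (\ref{trace}) follows by taking traces.

Define $\psi:V'\to V$ by the formula
\[\lambda(\psi(y))=\frac{e}{m}\,\big(\partial_y\Tr\,\lambda\big)(w)\qquad(\lambda\in V^*,\ y\in V'),\]
where we view $\lambda$ as an element of $S$. This map is $kQ$-linear because $\Tr$ is equivariant and $w$ is fixed. For every $h\in R$, we have $(\partial_wh)(w)=(D'h)(w)$. Using (\ref{trace}), the equality $D\lambda=\lambda$ and (\ref{value}), we obtain
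\[\lambda(\psi(w))=\frac1m\,(eD'\,\Tr\,\lambda)(w)=\frac1m\,(\Tr\,\lambda)(w)=\lambda(v).\]
Thus $\psi(w)=v$.
\end{proof}

\begin{prop}\label{idempotent}
Every vector of $V^Q$ is $Q$-idempotent.
\end{prop}
\begin{proof}
Let $v_0\in V^Q$ be nonzero and let $E=\End_{kQ}(V)$. Consider the linear subspaces
\[L=E\cdot v_0\subseteq V^Q,\qquad L'=\Hom_{kQ}(V,V')\cdot v_0\subseteq V'^{\,Q}.\]
For $v\in L$, Lemma \ref{forward} gives $\varphi(v)=\alpha_v(v)\in L'$. As $\varphi$ has finite fibers, it follows that $\dim L\leq\dim L'$.

The set $L^\circ=E^\times\cdot v_0$ is open and dense in $L$, being the image of $E^\times$ under the surjective linear map $E\to L$. Therefore $\varphi(L-L^\circ)$ has dimension less than $\dim L'$, and we can choose
\[w\in L'-\varphi(L-L^\circ).\]
Take $v$ and $\psi$ for this $w$ as in Lemma \ref{backward}. Then $v=\psi(w)$ lies in $L$. Since $\varphi(v)=w$, it lies in $L^\circ$. Write $v=av_0$ with $a\in E^\times$. We have
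\[\psi\beta_v(v\otimes v)=\psi(w)=v.\]
Hence the map $\mu=a^{-1}\circ\psi\circ\beta_v\circ(a\otimes a)$ sends $v_0\otimes v_0$ to $v_0$.
\end{proof}

\section{Permutation Modules}
Let $P$ be a finite $p$-group. A $kP$-module is a permutation module if it has a basis permuted by $P$. For subgroups $H\subseteq Q$ of $P$, we write $\Tr_H^Q(y)=\sum_{g\in Q/H}gy$ for the relative trace of an $H$-invariant vector $y$. We use the following standard facts, see \cite[Chapters 1 and 3]{Benson}.
\begin{itemize}
\item A nonzero $kP$-module has a nonzero invariant vector. In particular, $k[P/H]$ is indecomposable. By the Krull--Schmidt theorem, a direct summand of a permutation $kP$-module is a permutation module.
\item The endomorphism algebra of an indecomposable module is local with residue field $k$. Each of its elements is nilpotent or invertible.
\item (Higman's criterion) If $\Id_V=\Tr_H^Q(f)$ for some $f\in\End_{kH}(V)$, then the $kQ$-module $V$ is a direct summand of $\Ind_H^Q(V|_H)$.
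\end{itemize}

\begin{lemm}\label{unit}
Let $V$ be an indecomposable $kP$-module such that every vector of $V^P$ is $P$-idempotent.
\begin{enumerate}
\item The space $V^P$ is one-dimensional.
\item Let $H\subseteq Q$ be subgroups of $P$. If $V^P\subseteq\Tr_H^Q(V^H)$, then $V|_Q$ is a direct summand of $\Ind_H^Q(V|_H)$.
\end{enumerate}
\end{lemm}
\begin{proof}
Let $E=\End_{kP}(V)$. Let $v\in V^P$ be nonzero, and choose a $kP$-linear map $\mu$ with $\mu(v\otimes v)=v$. The endomorphism $\mu(v\otimes-)$ fixes $v$, so it is invertible. After composing $\mu$ with its inverse, we may assume that
\[\mu(v\otimes-)=\Id_V.\]
For any $w\in V^P$, the endomorphism $\mu(-\otimes w)\in E$ sends $v$ to $w$. Since $v$ was an arbitrary nonzero invariant vector, $V^P$ is a simple $E$-module. This gives (1), because $E$ is local with residue field $k$.

If $v=\Tr_H^Q(y)$ with $y\in V^H$, then $\Id_V=\Tr_H^Q(\mu(y\otimes-))$. So (2) follows from Higman's criterion.
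\end{proof}

The next proof is a variant of the classical argument which shows that a Hopf algebra quotient of a group algebra is a group algebra.

\begin{lemm}\label{abelian}
Let $V$ be as in Lemma \ref{unit}. If $P$ is abelian, then $V$ is a permutation module.
\end{lemm}
\begin{proof}
Write $V^P=kv$ and choose $\mu$ with $\mu(v\otimes v)=v$. The space of coinvariants of $V^*$ is one-dimensional. Since $kP$ is a commutative local ring, Nakayama's lemma identifies $V^*$ with a quotient ring $B$ of $kP$. The linear form $v$ on $B$ is a nonzero multiple of the augmentation. The transpose of $\mu$ is a linear map $\delta:B\to B\otimes B$ such that
\[\delta(\bar g)=(\bar g\otimes\bar g)\,u\qquad(g\in P),\]
where $\bar g$ is the image of $g$ in $B$ and $u=\delta(1)$. We have $\langle u,v\otimes v\rangle=\langle 1,v\rangle\neq0$. So $u$ is a unit of the local ring $B\otimes B$, and the linear map $\Delta=u^{-1}\delta$ satisfies $\Delta(\bar g)=\bar g\otimes\bar g$.

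Choose a basis $\bar g_1,\ldots,\bar g_r$ of $B$ among the elements $\bar g$. For $g\in P$, write $\bar g=\sum c_i\bar g_i$. Applying $\Delta$, we get
\[\sum_{i,j}c_ic_j\,\bar g_i\otimes\bar g_j=\sum_ic_i\,\bar g_i\otimes\bar g_i.\]
Since $\bar g\neq0$, exactly one $c_i$ is nonzero, and it equals $1$. Thus this basis is the whole image of $P$ in $B$, and $P$ permutes it. The dual basis of $V$ is permuted as well.
\end{proof}

\begin{prop}\label{criterion}
A $kP$-module $V$ is a permutation module if and only if it satisfies the following condition:
\begin{equation}\label{star}
\text{for every subgroup $Q$ of $P$, every vector of $V^Q$ is $Q$-idempotent.}\tag{$*$}
\end{equation}
\end{prop}
\begin{proof}
Suppose that $V$ is the space of functions on a finite $P$-set and $v\in V^Q$. Let $v'$ be the function which equals $1/v$ where $v\neq0$ and vanishes elsewhere. Then $\mu(x\otimes y)=v'xy$ shows that $v$ is $Q$-idempotent.

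For the converse, we argue by induction on $|P|$. Condition (\ref{star}) passes to direct summands, by composing $\mu$ with a projection, and to restrictions to subgroups. If $Z$ is a normal subgroup of $P$, it also passes to the $k[P/Z]$-module $V^Z$, since a $kZ$-linear map $\mu$ sends $V^Z\otimes V^Z$ to $V^Z$. So we may assume that $V$ is indecomposable and faithful. By Lemma \ref{abelian}, we may also assume that $P$ is not abelian.

Let $Z$ be a central subgroup of order $p$. By induction, $V|_Z$ is a permutation module. It is nontrivial, so it has a nonzero free summand. Hence $\Tr_1^Z(V)$ is a nonzero $kP$-submodule of $V$, and it contains the line $V^P$. By Lemma \ref{unit}, $V$ is a free $kZ$-module.

By induction again, $V^Z$ is a permutation module for $P/Z$. Its space of invariants is one-dimensional, so
\[V^Z\simeq k[P/H]\]
for a subgroup $H$ containing $Z$. If $H=P$, then $V$ is free of rank one over $kZ$. In this case $P$ embeds in the unit group of the commutative ring $\End_{kZ}(V)=kZ$, contrary to our assumption. Therefore $H\neq P$.

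The line $V^P$ is spanned by the sum of the basis vectors of $k[P/H]$, so it is contained in $\Tr_H^P(V^H)$. By Lemma \ref{unit}, $V$ is a direct summand of $\Ind_H^P(V|_H)$. The module $V|_H$ is a permutation module by induction. Hence so are $\Ind_H^P(V|_H)$ and $V$.
\end{proof}

\begin{theorem}\label{permthm}
Let $P$ be a finite $p$-group and let $V,V'$ be $kP$-modules of the same dimension. Suppose that there is a $P$-equivariant homogeneous polynomial map $\varphi:V\to V'$ of degree $e$ with $\varphi^{-1}(0)=\{0\}$. If $p\nmid e(e-1)$, then $V$ is a permutation module.
\end{theorem}
\begin{proof}
Proposition \ref{idempotent} applies to every subgroup $Q$ of $P$. So $V$ satisfies (\ref{star}), and we conclude by Proposition \ref{criterion}.
\end{proof}

\section{Liftings of Automorphism Groups}
The first assertion of the following lemma is due to Scott \cite{Scott}, see also \cite{Broue}. We recall the proof because it also gives the second assertion.

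\begin{lemm}\label{scott}
Let $\Gamma$ be a finite group. Let $V$ be a $k\Gamma$-module whose restriction to a Sylow $p$-subgroup $P$ is a permutation module.
\begin{enumerate}
\item There are a finite $\Gamma$-set $\Omega$ and a direct summand $\VV$ of the $W\Gamma$-module $W[\Omega]$ such that $\VV\otimes_Wk\simeq V$.
\item For any such $\VV$, let $T$ be $\Sym^a(\VV^*)$ or $\Sym^a(\VV^*)\otimes\VV$, where $a\geq0$. If $A'\to A$ is a surjection of $W$-algebras, then the map $(T\otimes_WA')^\Gamma\to(T\otimes_WA)^\Gamma$ is surjective.
\end{enumerate}
\end{lemm}
\begin{proof}
Since $[\Gamma:P]$ is invertible in $k$, the module $V$ is a direct summand of $\Ind_P^\Gamma(V|_P)$, which has the form $k[\Omega]$. Over any ring, the invariants of a permutation module have the orbit sums as a basis. Applying this to $\Omega\times\Omega$, we get
\[\End_{k\Gamma}(k[\Omega])=\End_{W\Gamma}(W[\Omega])\otimes_Wk.\]
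As $W$ is complete, the projector onto $V$ lifts to an idempotent of $\End_{W\Gamma}(W[\Omega])$. We take $\VV$ to be its image.

If $\VV=W[\Omega]$, then $\Gamma$ permutes the monomial basis of $T$, and (2) follows from the description of the invariants by orbit sums. In general, $T$ is a direct summand of the corresponding module for $W[\Omega]$.
\end{proof}

We also need the following form of the fact that the moduli stack of smooth hypersurfaces is a separated Deligne--Mumford stack.

\begin{lemm}[\cite{Benoist}]\label{benoist}
Suppose that $p\geq5$, $n\geq1$ and $d\geq3$. Let $R$ be a complete discrete valuation ring with residue field $k$ and fraction field $K$. Let $\XX\subseteq\PP^{n+1}_R$ be a smooth hypersurface of degree $d$. Then the stabilizer of $\XX$ in $\PGL_{n+2,R}$ is finite and unramified over $R$. In particular, every linear automorphism of $\XX_K$ extends to $\XX$, and reduction embeds $\Lin(\XX_{\overline K})$ in $\Lin(\XX_k)$.
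\end{lemm}

From now until the end of Section 5, we assume that $p\nmid d(d-1)(d-2)$, which forces $p\geq5$. Let $V=k^{n+2}$, and let $F\in\Sym^d(V^*)$ be an equation of the smooth hypersurface $X$. For a subgroup $G$ of $\Lin(X)$, let $\Gamma_G$ be the group of all $g\in\GL(V)$ which lie over $G$ and fix $F$. A matrix which preserves $X$ multiplies $F$ by a scalar, and we can rescale it so that it fixes $F$. Hence there is a central extension
\begin{equation}\label{extension}
1\to\mu_d\to\Gamma_G\to G\to1.
\end{equation}

\begin{proof}[Proof of Theorem \ref{mainthm} (1) and (2)]
Let $\Gamma=\Gamma_{\Lin(X)}$. The gradient
\[\varphi:V\to V^*,\qquad v\mapsto dF_v,\]
is $\Gamma$-equivariant and homogeneous of degree $e=d-1$. Since $p\nmid d$, Euler's formula shows that $F$ vanishes on $\varphi^{-1}(0)$. As $X$ is smooth, we get $\varphi^{-1}(0)=\{0\}$. Moreover, $e(e-1)=(d-1)(d-2)$ is prime to $p$. By Theorem \ref{permthm}, every $p$-subgroup of $\Gamma$ permutes a basis of $V$. By (\ref{extension}), every $p$-subgroup of $\Lin(X)$ is the image of a $p$-subgroup of $\Gamma$. This proves (1).

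Choose $\VV$ as in Lemma \ref{scott}. By the second part of that lemma, $F$ lifts to a $\Gamma$-invariant form $\mathcal F\in\Sym^d(\VV^*)$. The hypersurface $\XX=\{\mathcal F=0\}$ is flat and proper over $W$ and its special fiber is smooth. So it is smooth over $W$. The subgroup $\mu_d$ has order prime to $p$ and acts on $V$ by a single character. Hence it acts on $\VV$ by the Teichm\"uller lift of this character. Therefore the action of $\Gamma$ on $\PP^{n+1}_W$ factors through $\Lin(X)$, and $\XX$ is a lifting of $(X,\Lin(X))$.

Let $K$ be the fraction field of $W$. The lifting embeds $\Lin(X)$ in $\Lin(\XX_{\overline K})$. This embedding is an isomorphism by Lemma \ref{benoist}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{endthm}]
Let $U=k^{n+1}$, and represent $f$ by a homogeneous map $\varphi:U\to U$ of degree $e$ with $\varphi^{-1}(0)=\{0\}$. If $g\in\GL(U)$ lies over $G$, then $\varphi\circ g=c\,g\circ\varphi$ for some $c\in k^\times$. Multiplying $g$ by a scalar $\lambda$ multiplies $c$ by $\lambda^{e-1}$. So the matrices over $G$ which commute with $\varphi$ form a central extension $\Gamma$ of $G$ by $\mu_{e-1}$.

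By Theorem \ref{permthm} and Lemma \ref{scott}, the $k\Gamma$-module $U$ lifts to a $W\Gamma$-module $\mathcal U$, and $\varphi$ lifts to an invariant element of $\Sym^e(\mathcal U^*)\otimes\mathcal U$. The base locus of this element is closed in $\PP^n_W$ and misses the special fiber, so it is empty. As above, $\mu_{e-1}$ acts on $\mathcal U$ by scalars, and we obtain the required action of $G$.
\end{proof}

\begin{cor}\label{complex}
Suppose that $n\geq1$, $d\geq 3$ and $p\nmid d(d-1)(d-2)$.
\begin{enumerate}
\item For every smooth hypersurface $X$ of dimension $n$ and degree $d$ over $k$, there is a smooth complex hypersurface $Y$ of the same dimension and degree with $\Lin(Y)\simeq\Lin(X)$.
\item A $p$-group embeds in $\Lin(X)$ for some such $X$ if and only if it embeds in $S_{n+2}$. In particular, wild groups occur if and only if $p\leq n+2$.
\end{enumerate}
\end{cor}
\begin{proof}
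The geometric generic fiber of $\XX$ is defined over an algebraically closed field of finite transcendence degree over $\mathbb Q$. Embed this field in $\C$. The finite group of linear automorphisms does not change under extensions of algebraically closed fields, which gives (1). For (2), use Theorem \ref{mainthm} (1) and the Fermat hypersurface.
\end{proof}

\begin{remark}
By Corollary \ref{complex}, every restriction on the automorphism groups of smooth complex hypersurfaces holds in these characteristics. For example, for $p\geq5$ the automorphism group of a smooth cubic or quartic threefold appears in the complex classifications of \cite{WY} and \cite{Zhu}. The sharp upper bounds of \cite{YYZ} and \cite{EL} carry over in the same way, compare \cite[Question 1.3]{YYZ}.
\end{remark}

\section{Equivariant Deformations}
Let $Q$ be a subgroup of a finite $p$-group $P$. The Brauer quotient of a $kP$-module $M$ at $Q$ is
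\[M(Q)=M^Q\Big/\sum_{H\subsetneq Q}\Tr_H^Q(M^H),\]
see \cite{Broue}. It is an additive functor of $M$. If $M=k[\Omega]$, then $M(Q)=k[\Omega^Q]$, and the quotient map keeps the coefficients of the $Q$-fixed basis vectors. The next criterion is due to Bouc \cite{Bouc}. We include a proof for the case that we need.

\begin{lemm}\label{bouc}
Let $f:M\to M'$ be a homomorphism of permutation $kP$-modules. If $f(Q):M(Q)\to M'(Q)$ is injective for every subgroup $Q$ of $P$, then $f$ has a $kP$-linear left inverse.
\end{lemm}
\begin{proof}
We use induction on $\dim M$. Let $M_1=k[P/H]$ be the summand of $M$ spanned by one orbit of basis vectors, and let $s$ be the sum of this orbit. The image of $s$ in $M(H)$ is nonzero. So $f(s)$ has a nonzero coefficient at some $H$-fixed basis vector of $M'$. This coefficient defines an $H$-invariant linear form $\ell$ on $M'$, and hence a $kP$-linear map
\[h:M'\to M_1,\qquad y\mapsto\sum_{g\in P/H}\ell(g^{-1}y)\,gH.\]
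We have $hf(s)=\ell(f(s))\,s\neq0$. Every nonzero submodule of $M_1$ contains $s$, so $hf$ restricts to an automorphism of $M_1$. Thus
\[M=M_1\oplus\Ker(hf),\qquad M'=f(M_1)\oplus\Ker(h),\]
and $f$ is the direct sum of an isomorphism and a map $\Ker(hf)\to\Ker(h)$. The latter is a homomorphism of permutation modules which satisfies the same hypothesis.
\end{proof}

We return to the form $F$ and put $\Gamma=\Gamma_G$ for a subgroup $G$ of $\Lin(X)$. The group $\GL(V)$ acts on forms by $g\cdot F=F\circ g^{-1}$. The derivative of the orbit map is the $k\Gamma$-linear map
\[\theta:\End(V)\to\Sym^d(V^*),\qquad(b_{ij})\mapsto-\sum_{i,j}b_{ij}\,x_j\,\partial_iF.\]

\begin{lemm}\label{split}
The map $\theta$ has a $k\Gamma$-linear left inverse.
\end{lemm}
\begin{proof}
Let $P$ be a Sylow $p$-subgroup of $\Gamma$. By averaging over $\Gamma/P$, it is enough to find a $kP$-linear left inverse. We showed in Section 4 that there are coordinates $x_i$, $i\in\Omega$, on $V$ which are permuted by $P$. Then $\End(V)$ and $\Sym^d(V^*)$ are permutation modules, and we verify the hypothesis of Lemma \ref{bouc}.

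Let $Q$ be a subgroup of $P$. An element of the kernel of $\theta(Q)$ is represented by a matrix $(b_{ij})$ supported on $\Omega^Q\times\Omega^Q$ whose image under $\theta$ is a sum of traces from proper subgroups. Such a trace $\Tr_H^Q(h)$ takes the value $[Q:H]\,h(v)=0$ at any $v\in V^Q$. Therefore
\begin{equation}\label{syzygy}
\sum_{i\in\Omega^Q}\Big(\sum_{j\in\Omega^Q}b_{ij}x_j\Big)\partial_iF=0\quad\text{on }V^Q.
\end{equation}
The restriction of $\partial_iF$ to $V^Q$ depends only on the $Q$-orbit of $i$. Taking one index in each orbit, we get $\dim V^Q$ forms on $V^Q$ whose only common zero is the origin. They form a regular sequence of degree $d-1\geq2$. All their syzygies are generated by the Koszul relations, so there is no nonzero syzygy with linear coefficients. The coordinates $x_j$ with $j\in\Omega^Q$ are linearly independent on $V^Q$. Hence (\ref{syzygy}) implies that all $b_{ij}$ vanish.
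\end{proof}

Choose $\VV$ as in Lemma \ref{scott}, with a basis lifting the standard basis of $V$. Denote by $\rho_0:\Gamma\to\GL_{n+2}(W)$ the corresponding representation.

\begin{prop}\label{rigid}
Let $(A,\mm)$ be a complete noetherian local $W$-algebra with residue field $k$. After a linear change of coordinates which is the identity modulo $\mm$, every lifting of $(X,G)$ over $A$ is given by the representation $\rho_0\otimes A$ and a form which is invariant under it.
\end{prop}
\begin{proof}
The lifting is a hypersurface, defined by a form $F_A$ which reduces to $F$. Every unit of $A$ has a $d$-th root, and $\mu_d(A)=\mu_d(k)$. So the matrices in $\GL_{n+2}(A)$ which lie over the image of $G$ and fix $F_A$ form a group which reduces isomorphically onto $\Gamma$. This gives a representation $\rho:\Gamma\to\GL_{n+2}(A)$ which fixes $F_A$. We have to conjugate $\rho$ to $\rho_0\otimes A$.

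Refine the $\mm$-adic filtration so that its successive quotients have length one. By completeness, it is enough to treat one step. So assume that $A$ is artinian and $\rho\equiv\rho_0$ modulo $t$, where $t\in\mm$ is nonzero and $t\mm=0$. We look for a conjugating matrix which is the identity modulo $t$. Write
\[\rho(\gamma)=(1+t\,c(\gamma))\,\rho_0(\gamma),\qquad c(\gamma)\in\End(V).\]
The reduction of $F_A$ modulo $t$ is invariant under $\rho_0$. By Lemma \ref{scott}, we have $F_A=F_0+tH$, where $F_0$ is a $\rho_0$-invariant form over $A$ and $H\in\Sym^d(V^*)$. The equation $\rho(\gamma)\cdot F_A=F_A$ becomes
\[\theta(c(\gamma))=H-\gamma\cdot H.\]
Apply the left inverse from Lemma \ref{split}, and let $B\in\End(V)$ be the image of $H$. We get $c(\gamma)=B-\gamma B\gamma^{-1}$, that is,
\[\rho(\gamma)=(1+tB)\,\rho_0(\gamma)\,(1+tB)^{-1}.\qedhere\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm} (3)]
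A change of coordinates over $A$ extends to $A'$. By Proposition \ref{rigid}, we may therefore assume that the lifting over $A$ is given by $\rho_0\otimes A$ and an invariant form. By Lemma \ref{scott}, this form extends to an invariant form over $A'$.
\end{proof}

Proposition \ref{rigid} also restricts the hypersurfaces in characteristic zero which have smooth reduction, whatever the ramification of the base.

\begin{cor}\label{reduction}
Let $R$ be a complete discrete valuation ring of characteristic zero with residue field $k$ and fraction field $K$. Let $\XX\subseteq\PP^{n+1}_R$ be a smooth hypersurface of degree $d$, where $n\geq 1$ and $p\nmid d(d-1)(d-2)$. Then every $p$-group $G$ of linear automorphisms of $\XX_K$ is conjugate in $\PGL_{n+2}(R)$ to a group of permutations of the coordinates.
\end{cor}
\begin{proof}
By Lemma \ref{benoist}, $\XX$ is a lifting of $(\XX_k,G)$. We have $\Gamma_G=\mu_d\times P$, where $P\simeq G$ permutes a basis $\Omega$ of $V$. Let $\mu_d$ act on $W[\Omega]$ by the Teichm\"uller character. The resulting module is a direct summand of $W[\mu_d\times\Omega]$, so we can use it as $\VV$ in Proposition \ref{rigid}.
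\end{proof}

\section{Examples Which Do Not Lift}
In this section, a lifting to characteristic zero means a lifting over a complete discrete valuation ring $R$ of characteristic zero with residue field $k$. We denote its fraction field by $K$. The first obstruction goes back to Serre \cite{Serre}.

\begin{lemm}\label{rank}
If $r>2n+2$, then $(\Z/p\Z)^r$ does not embed in $\PGL_{n+2}(\overline K)$.
\end{lemm}
\begin{proof}
Commutators in $\GL_{n+2}(\overline K)$ define an alternating form on such a subgroup, with values in $\mu_p$. There is an isotropic subgroup of rank at least $r/2$. Its preimage consists of commuting semisimple matrices. So it lies in a torus of dimension $n+1$, and $r/2\leq n+1$.
\end{proof}

\begin{prop}\label{sharp}
Let $n\geq1$ and $q=p^r$ with $r>2n+2$. Suppose that $d=q$, or $d=q+1$, or $p$ is odd and $d=q+2$. Then there is a smooth hypersurface $X$ of dimension $n$ and degree $d$ over $k$ such that $(X,\Lin(X))$ has no lifting to characteristic zero.
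\end{prop}
\begin{proof}
By Lemma \ref{rank}, it is enough to find $X$ with a faithful linear action of the additive group of $\F_q$.

For $d=q$, take
\[F=y^q-x^{q-1}y+xz_1^{q-1}+z_1z_2^{q-1}+\cdots+z_{n-1}z_n^{q-1}.\]
The vanishing of the derivatives with respect to $y,x,z_1,\ldots,z_{n-1}$ gives, in turn, $x=z_1=\cdots=z_n=0$. Then $F=0$ gives $y=0$. So $X$ is smooth. For $d=q+1$, take the Hermitian form
\[F=xy^q-x^qy+z_1^{q+1}+\cdots+z_n^{q+1},\]
whose partial derivatives are $y^q,-x^q,z_1^q,\ldots,z_n^q$. In both cases, $a\in\F_q$ acts by $y\mapsto y+ax$.

For $d=q+2$, let $a\in\F_q$ act by $(x,y,z)\mapsto(x,\ y+ax,\ z+2ay+a^2x)$. The forms
\[u=y^2-xz,\qquad h=\prod_{a\in\F_q}(z+2ay+a^2x)\]
are invariant. We claim that the plane curve $uh+cx^{q+2}=0$ is smooth for general $c\in k$. The restriction of its equation to the line $x=0$ is $y^2(z^q-y^{q-1}z)$. The only multiple root is the point $[0:0:1]$, where the derivative with respect to $x$ is nonzero. On the chart $x=1$, we use $y$ and $u$ as coordinates. Putting $s^2=u$, we have $h=\prod_a(y+a-s)(y+a+s)=(y^q-y)^2-(s^q-s)^2$. Hence
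\[uh=u\,(y^q-y)^2-b(u)^2,\qquad b(u)=u^{(q+1)/2}-u.\]
At a critical point of this function, either $u=0$, or $y^q=y$ and $b(u)b'(u)=0$. Since $bb'$ is a nonzero polynomial, there are only finitely many critical values. This proves the claim. As $p\nmid d$, adding the $d$-th powers of $n-1$ new variables gives a smooth hypersurface of dimension $n$.
\end{proof}

Finally, we show that for complete intersections there is no lifting theorem for $p$ large in terms of the degrees alone.

\begin{prop}\label{codimtwo}
Let $p\geq5$, and let $d\geq2$ be prime to $p$. The equations
\[\sum_{a\in\F_p}x_a^d=\sum_{a\in\F_p}a\,x_a^d=0\]
define a smooth complete intersection $X\subseteq\PP^{p-1}_k$, and $(X,\Lin(X))$ has no lifting to characteristic zero.
\end{prop}
\begin{proof}
The columns of the Jacobian matrix are $d\,x_a^{d-1}(1,a)$, and a point of $X$ has at least two nonzero coordinates. So $X$ is smooth of dimension $p-3\geq2$. It is preserved by the diagonal group $T=(\mu_d)^p/\mu_d$ and by the group $\Sigma$ of affine transformations of $\F_p$, which permutes the coordinates.

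Suppose that there is a lifting $\XX$ over $R$. Since $|T|$ is prime to $p$, we may change coordinates so that $T$ acts by the Teichm\"uller lifts of its diagonal matrices. We have $\mathrm H^1(X,\OO_X(d))=0$, and every section of $\OO_X(d)$ comes from $\PP^{p-1}$. Hence the forms of degree $d$ which vanish on $\XX$ make up a free $R$-module of rank two lifting the pencil of equations of $X$. The group $(\mu_d)^p$ acts trivially on its reduction, and therefore on the module itself. So this module is spanned by two forms
\[\sum u_ax_a^d,\qquad\sum v_ax_a^d,\]
where $(u_a,v_a)$ reduces to $(1,a)$. For each $a\in\F_p$, exactly one member of the pencil over $K$ does not involve $x_a$, and these $p$ members are distinct.

The group $\Sigma$ normalizes $T$. So its lifting permutes the fixed points of $T$, which are the coordinate points, in the same way as over $k$. It follows that $\Sigma$ acts on the pencil and permutes the $p$ distinguished members faithfully. Thus $\Sigma$ embeds in $\PGL_2(K)$. In $\Sigma$, a translation $\tau\neq1$ is conjugate to $\tau^2$. In $\PGL_2(\overline K)$, a comparison of eigenvalues shows that an element of order $p$ is conjugate to its square only if $2\equiv\pm1$ modulo $p$. This contradicts $p\geq5$.
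\end{proof}

\end{document}
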